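\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\st}{{\ast}}

\begin{document}

\title[The finite basis problem for finite flat semirings]
{The finite basis problem for finite flat semirings is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an algorithm deciding whether a finite flat semiring is finitely based.
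Call a flat semiring rigid if, for some $i\in\{1,2,3\}$, a factorization of a nonzero element
into three factors is determined by its $i$th factor.
A nonrigid finite flat semiring is finitely based if and only if its subgroups have abelian Sylow subgroups
and, for some $i$, the $i$th factor of every nonzero product of three elements lies in a subgroup.
For rigid flat semirings we reduce the problem to two decidable questions:
bounded width of finite relational structures, and a boundedness problem on finite trees.
This answers the two remaining parts of a problem of Jackson, Ren and Zhao (J.~Algebra 611: 211--245, 2022).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
An \emph{additively idempotent semiring} (ai-semiring) is a semigroup $(S,\cdot)$ with a semilattice operation $+$
over which multiplication distributes on both sides. We use no constants in the signature.
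An ai-semiring $S$ is \emph{finitely based} if finitely many identities define the variety $\mathsf V(S)$ that it generates.

A nontrivial ai-semiring is \emph{flat} if it has a multiplicative zero $0$ and any two distinct elements have sum $0$.
By \cite[Lemma 2.2]{jrz}, a nontrivial semigroup with zero carries this addition exactly when
\[
ab=ac\neq0\;\Rightarrow\;b=c,\qquad ba=ca\neq0\;\Rightarrow\;b=c.
\]
We refer to these implications as \emph{cancellation}.
Examples include groups with a zero adjoined, Brandt semigroups,
and the semirings $S(W)$ and $S_c(W)$ formed by $0$ and the factors of a set $W$ of words or commutative words.

McKenzie~\cite{mck} proved that no algorithm recognizes the finitely based finite algebras.
Among ai-semirings, the first nonfinitely based finite example is due to Dolinka~\cite{dol},
and flat semirings have since supplied many more.
Jackson~\cite{jac} related their identities to universal Horn logic.
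He deduced that the flat extension of a finite group is finitely based precisely when the Sylow subgroups of the group are abelian.
Jackson, Ren and Zhao~\cite{jrz} showed that the three-element flat semiring $S_7$ is nonfinitely based,
and asked the following in \cite[Problem 7.1]{jrz}.

\begin{problem}\label{prob}\rm
Determine the finitely based members of each of these classes:
\begin{enumerate}[(1)]
\item the finite semirings $S(W)$;
\item the semirings $S_c(W)$ in which $W$ consists of powers of letters and words of length at most $2$;
\item the finite nilpotent flat semirings;
\item all finite flat semirings.
\end{enumerate}
\end{problem}

Part (2) is settled in \cite{wzr}; see \cite{grzh} for infinite sets of words.
For part (1), Gao, Ren and Zhao~\cite{grz} proved that $S(W)$ is finitely based when its words have length at most $3$,
and nonfinitely based when $W$ is finite and some word in $W$ has a fourth power as a factor.
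Wang and Wang~\cite{ww} treated linear words.
Gao and Zhou~\cite{gz} then completed part (1): $S(W)$ is finitely based exactly when no word of $W$
repeats a letter strictly between its first and last positions.

For parts (3) and (4), answers have been available for particular families.
These include the $3$-nilpotent flat semirings \cite{gr}, flat semirings with an identity element \cite{jrz},
truncated cyclic group semirings \cite{mg}, Brandt semirings \cite{sy}, and some interval semirings of posets \cite{gz2}.
According to \cite{grz}, Jackson announced in 2024 that the problem is NP-hard already for $4$-nilpotent flat semirings.
Our main result answers part (4), and with it part (3).

\begin{theorem}\label{main}
There is an algorithm which, given the multiplication table of a finite flat semiring, decides whether it is finitely based.
\end{theorem}

The proof is organized around products of three elements. Let $i\in\{1,2,3\}$.
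A flat semiring is \emph{$i$-rigid} if
\[
a_1a_2a_3=b_1b_2b_3\neq0\ \text{ and }\ a_i=b_i\quad\Longrightarrow\quad(a_1,a_2,a_3)=(b_1,b_2,b_3),
\]
and it is \emph{rigid} if it is $i$-rigid for some $i$.
We call $i$ a \emph{group position} if $a_1a_2a_3\neq0$ implies that $a_i$ lies in a multiplicative subgroup.
For nonrigid semirings the answer is explicit.

\begin{theorem}\label{nonrigid}
A nonrigid finite flat semiring is finitely based if and only if it has a group position
and each of its multiplicative subgroups has abelian Sylow subgroups.
\end{theorem}

The criterion of Gao and Zhou says that $S(W)$ is finitely based if and only if it is $2$-rigid.
In general rigidity is not sufficient, since the nonfinitely based interval semirings of \cite{gz2} are $2$-rigid.
Moreover, the conditions of Theorem~\ref{nonrigid} can be tested in polynomial time,
so the hardness mentioned above belongs to the rigid case.
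Our answer in that case is algorithmic.
We first show that a finite basis forces certain constraint satisfaction problems to have bounded width.
When they do, the absence of a finite basis is always witnessed by sets of words that can be encoded in trees
over a fixed alphabet. The existence of such witnesses is decidable.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Sections~\ref{sec:nfb} and~\ref{sec:group} prove Theorem~\ref{nonrigid}
and deduce an explicit classification in the commutative case.
Section~\ref{sec:rigid} develops the combinatorics of rigid flat semirings,
and Section~\ref{sec:decide} proves Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}
Let $X$ be a countably infinite set of variables. We freely regard the elements of a finite set as variables.
A \emph{word} is an element of $X^+$, and a \emph{polynomial} is a nonempty finite set of words, written as a sum.
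The length of a word $\bw$ is $\ell(\bw)$, and $c(U)$ is the set of variables in a word or set of words $U$.
A \emph{language} is a set $U$ of words with $c(U)$ finite.

For a word $\bq$ and a polynomial $\bp$, the \emph{inequality} $\bq\preceq\bp$ stands for $\bp\approx\bp+\bq$.
Every identity is equivalent to finitely many inequalities.
A \emph{solution} of a set $U$ of words in a flat semiring $A$ is an assignment $X\to A$
under which all words of $U$ take one nonzero value.
Thus $A$ satisfies $\bq\preceq\bp$ if and only if every solution of $\bp$ in $A$ is a solution of $\bp+\bq$.
If this holds and $\bp$ has a solution in $A$, then $c(\bq)\subseteq c(\bp)$, because other variables can be sent to $0$.

Throughout, $S$ is a finite flat semiring, and solutions are taken in $S$ unless we say otherwise.
If $S$ satisfies $\bq\preceq\bp$, we call the inequality \emph{valid} and $\bq$ a \emph{consequence} of $\bp$.
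Let $\mathcal V_k$ be the variety defined by the identities of $S$ in at most $k$ variables.
Its $k$-generated members lie in $\mathsf V(S)$, and it is finitely based by a theorem of Birkhoff (see \cite[Chapter V]{bs}).

\begin{lemma}\label{counter}
If $S$ is nonfinitely based, then for each $k\geq6$ there are a flat semiring $B\in\mathcal V_k$,
a valid inequality $\bq\preceq\bp$, and an assignment $h\colon X\to B$
such that $\omega=h(\bp)$ is nonzero and $h(\bq)\neq\omega$.
\end{lemma}
\begin{proof}
Some subdirectly irreducible $B\in\mathcal V_k$ lies outside $\mathsf V(S)$.
By \cite[Lemma 2.1]{jrz}, the variety generated by all flat semirings is defined by identities in six variables,
and its subdirectly irreducible members are flat. Hence $B$ is flat.
\end{proof}

A language $U$ is \emph{$k$-stable} if $\sigma(\bp)\subseteq U$ implies $\sigma(\bq)\in U$
for every valid $\bq\preceq\bp$ in at most $k$ variables and every endomorphism $\sigma$ of $X^+$.
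It is \emph{stable} if it is $k$-stable for all $k$.

\begin{lemma}\label{stable}
If $S$ is finitely based, then for some $k$ every $k$-stable language is stable.
\end{lemma}
\begin{proof}
Take a finite basis of inequalities. For a member $\bq\preceq\bp$ with $\bq=x_1\cdots x_n$,
obtain $\bp'$ from $\bp$ by replacing each variable $x$ with a sum $x^{(1)}+\cdots+x^{(n)}$ of new variables.
Then $yx_1^{(1)}\cdots x_n^{(n)}z\preceq y\bp'z$ is valid, as are its versions without $y$ or $z$.
Let $k$ bound the number of variables in all these inequalities, and let $U$ be $k$-stable.
Then $\ba\sigma(\bp)\bb\subseteq U$ implies $\ba\sigma(\bq)\bb\subseteq U$
whenever $\sigma$ substitutes polynomials for variables and $\ba,\bb$ are polynomials or absent.
So each step of a deduction from the basis leads from a subset of $U$ to a subset of $U$, and $U$ is stable.
\end{proof}

The next facts, and their duals, follow from cancellation in any flat semiring.
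If $ea=a\neq0$, then $e$ is idempotent and is determined by $a$; we call it the \emph{left unit} of $a$.
If $e$ is idempotent and $ea\neq0$, then $ea=a$. In particular, distinct idempotents have product $0$.
Write $G_e$ for the maximal subgroup at a nonzero idempotent $e$, and call its members \emph{group elements}.
If $g\in G_e$ and $ga\neq0$, then $e$ is the left unit of $a$.
Hence two group elements with nonzero product lie in the same $G_e$.

We also need two results from logic. Let $\mathbb I$ and $\mathbb C$ be finite structures in the same finite relational signature.
A \emph{$k$-strategy} from $\mathbb I$ to $\mathbb C$ is a nonempty family of partial homomorphisms with domains of size at most $k$,
closed under restriction, in which each member with a smaller domain extends to any prescribed element.
The structure $\mathbb C$ has \emph{bounded width} if, for some $k$,
every $\mathbb I$ with a $k$-strategy to $\mathbb C$ admits a homomorphism $\mathbb I\to\mathbb C$.
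A \emph{tree decomposition} of a structure or a polynomial is a tree whose nodes carry sets, called \emph{bags},
such that every tuple or word lies within a bag and the bags containing any given element form a subtree.

The first result combines the characterization of bounded width by Barto and Kozik~\cite{bk},
Barto's collapse theorem~\cite{bar}, and the duality between strategies and tree decompositions \cite{fv,dkv}.

\begin{lemma}\label{width}
It is decidable whether a finite relational structure $\mathbb C$ has bounded width.
If it has, and its relations have arity at most $3$, then for every finite $\mathbb I\not\to\mathbb C$
there is a finite $\mathbb T$ with $\mathbb T\to\mathbb I$ and $\mathbb T\not\to\mathbb C$
that has a tree decomposition with bags of size at most $3$.
\end{lemma}

The second is a case of the decidability of boundedness for cost monadic logic, due to Colcombet and L\"oding~\cite{cl}.

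\begin{lemma}\label{cost}
Let $\beta(Y)$ be a monadic second-order formula about finite trees over a finite ranked alphabet, with one free set variable.
It is decidable whether there is $N$ such that every tree having a set $Y$ with $\beta(Y)$ has such a set of size at most $N$.
\end{lemma}

\section{A condition that excludes a finite basis}\label{sec:nfb}
In this section we show that a nonrigid $S$ without a group position is nonfinitely based.
The use of hypergraphs of large girth for such purposes comes from \cite{jrz}.

\begin{lemma}\label{short}
If $S$ has no group position, then every consequence of $x_1x_2x_3$ has length at most $3$.
\end{lemma}
\begin{proof}
The word $x_1x_2x_3$ has a solution, so its consequences involve only $x_1,x_2,x_3$.
Suppose that a consequence $\bq$ has length at least $4$, and let $x_j$ be repeated in $\bq$.
Split any consequence of length $n\geq3$ as $\bw_1\bw_2\bw_3$ with $\ell(\bw_j)=n-2$.
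Then $\bq(\bw_1,\bw_2,\bw_3)$ is a consequence of length at least $2n-2>n$.
Hence some $x_i$ occurs more than $|S|+1$ times in some consequence $\bw$.

Choose $a_1a_2a_3\neq0$ such that $a=a_i$ is not a group element, and evaluate $\bw$ at $(a_1,a_2,a_3)$.
Two nonempty prefixes followed by $x_i$ have the same value $u$, so $u=uav\neq0$ for some $v\in S^1$.
Thus $e=av$ is idempotent. Since $uea=ua\neq0$, it is the left unit of $a$, and so $f=va$ is the right unit of $a$.
If $e=f$, then $eve$ is an inverse of $a$ in $eSe$, contrary to the choice of $a$.
Therefore $ef=fe=0$, and a product of copies of $e,a,f$ can equal $a$ only if it contains $a$ exactly once.
The solutions $(a,f,f)$, $(e,a,f)$ and $(e,e,a)$ of $x_1x_2x_3$ now show that no variable is repeated in $\bq$, a contradiction.
\end{proof}

By a \emph{hypergraph} $\mathbb H$ we mean three disjoint finite sets $V_1,V_2,V_3$ of \emph{vertices}
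and a set of \emph{edges} $v_1v_2v_3$ with $v_i\in V_i$.
We regard edges as words and write $\bt_{\mathbb H}$ for their sum.
The incidence graph joins each edge to its three vertices.
The \emph{girth} is half the length of a shortest cycle of this graph,
and $\mathbb H$ is a \emph{forest} if there is no cycle.
The next lemma is a tripartite variant of an argument of Ma and Gao~\cite{mg},
which rests on the random construction of Erd\H{o}s and Hajnal~\cite{eh}.

\begin{lemma}\label{random}
For every $g\geq2$ there is a hypergraph $\mathbb H$ of girth greater than $g$
such that some word in $V_1V_2V_3$ is a consequence of $\bt_{\mathbb H}$ but is not an edge.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(12|S|)$. Take parts of a large size $n$,
and choose edges independently with probability $p=n^{-2+1/(2g)}$.
The expected number of cycles with at most $g$ edges is at most $\sum_{j=2}^g(3n)^{2j}p^j=O(n^{1/2})$.
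Three sets $A_i\subseteq V_i$ of size at least $\varepsilon n$ span at least $\varepsilon^3n^{1+1/(2g)}$ edges in expectation,
and there are at most $8^n$ such triples.
By the inequalities of Markov and Chernoff, some outcome has fewer than $n$ short cycles and more than $n$ edges in each such triple.
Delete an edge from every short cycle. The resulting $\mathbb H$ has girth greater than $g$,
and any three sets $A_i\subseteq V_i$ of size at least $\varepsilon n$ span an edge.

Call a set $Z$ of vertices \emph{closed} if no edge meets it in exactly one vertex.
If $Z$ is closed and $|Z|\leq n/2$, then $|Z\cap V_i|<\varepsilon n$ for each $i$;
otherwise $Z\cap V_i$ and the complements of $Z$ in the other parts would span an edge.
Thus $|Z|<n/4$. Unions of closed sets are closed, so by induction
the union $Z_0$ of all closed sets of size less than $n/4$ has size less than $n/4$.

Consider a solution of $\bt_{\mathbb H}$ with value $s$.
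On each $V_i$ some value $a_i$ is taken at least $\varepsilon n$ times, and any such choice gives $a_1a_2a_3=s$.
By cancellation, each $a_i$ is unique.
The vertices whose value differs from the $a_i$ of their part therefore number less than $3|S|\varepsilon n=n/4$.
They form a closed set, again by cancellation, and so lie in $Z_0$.
Thus every word in $V_1V_2V_3$ avoiding $Z_0$ is a consequence of $\bt_{\mathbb H}$.
Two such words that share two vertices cannot both be edges.
\end{proof}

\begin{lemma}\label{forest}
Suppose that $S$ is nonrigid and has no group position.
If $\mathbb F$ is a forest, then every consequence of $\bt_{\mathbb F}$ is a consequence of one edge of $\mathbb F$.
\end{lemma}
\begin{proof}
Let $\bq$ be a consequence. Identifying the vertices within each part and using Lemma~\ref{short} gives $\ell(\bq)\leq3$.
The same identification shows that it suffices to find an edge containing $c(\bq)$.
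Since $c(\bq)\subseteq c(\bt_{\mathbb F})$, we may assume that $|c(\bq)|\geq2$.

Deleting $V_l$ turns $\mathbb F$ into a bipartite graph; call its components \emph{$l$-classes}.
A vertex $u\in V_i$ lies in one $l$-class for each $l\neq i$.
If two vertices lie in a class, so do all vertices on the path between them in the incidence forest.
Hence no other vertex lies in both classes of $u$: the next vertex on the path to it could belong to none of the three parts.

As $S$ is not $l$-rigid, there are factorizations $a_1a_2a_3=b_1b_2b_3\neq0$ with $a_l=b_l$ and,
by cancellation, $a_j\neq b_j$ for both $j\neq l$.
Given an $l$-class, assign $b_j$ to its vertices in $V_j$ and $a_j$ to the other vertices of $V_j$.
This is a solution of $\bt_{\mathbb F}$, with the same value as the solution that uses only the $a_j$.
By cancellation, no class contains the variable at exactly one position of $\bq$.

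Some variable $u$ occurs once in $\bq$, and each of its two classes contains a further variable of $\bq$.
So $\bq$ has three distinct variables $u,v,w$, and for each of them the two classes contain the other two variables, one each.
The three paths joining $u,v,w$ have a common node $m$.
Every vertex on the path from $u$ to $m$ lies in both classes of $u$, and so equals $u$.
The same holds for $v$ and $w$. Hence $m$ is an edge with vertices $u,v,w$.
\end{proof}

\begin{theorem}\label{nfb}
If $S$ is nonrigid and has no group position, then $S$ is nonfinitely based.
\end{theorem}
\begin{proof}
Given $k$, take $\mathbb H$ from Lemma~\ref{random} with $g=3k^3$, and let $U$ be the set of all consequences of single edges.
Then $U$ contains $\bt_{\mathbb H}$ but not the word provided by that lemma, so $U$ is not stable.
Let $\bq\preceq\bp$ be valid in at most $k$ variables, and let $\sigma(\bp)\subseteq U$.
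The words of $\bp$ have length at most $3$ by Lemma~\ref{short}, so there are at most $3k^3$ of them.
Thus $\sigma(\bq)$ is a consequence of at most $3k^3$ edges. These form a forest, and $\sigma(\bq)\in U$ by Lemma~\ref{forest}.
So $U$ is $k$-stable, and Lemma~\ref{stable} applies.
\end{proof}

\section{The finite basis problem for nonrigid flat semirings}\label{sec:group}
By \cite[Theorem 6.1]{jrz}, a finite ai-semiring with a nonabelian nilpotent multiplicative subgroup is nonfinitely based.
In view of Theorem~\ref{nfb}, the next proposition therefore completes the proof of Theorem~\ref{nonrigid}.
Its proof extends Jackson's translation of quasi-identities~\cite{jac},
and uses the paths and cycles that appear in \cite{gr}.

\begin{proposition}\label{fb}
Suppose that $S$ is nonrigid, that $i$ is a group position, and that the subgroups of $S$ have abelian Sylow subgroups.
Then $S$ is finitely based.
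\end{proposition}
\begin{proof}
First, $S$ has a nontrivial subgroup. Otherwise $a_i$ is idempotent whenever $a_1a_2a_3\neq0$.
For $i=1$ it is the left unit of the product, and for $i=2$ it is the left unit of $a_3$; either way $S$ is $3$-rigid.
The case $i=3$ is dual.

Let $H$ be the direct product of the maximal subgroups of $S$, let $n$ be its exponent, and put $N=|S|!$.
By Ol'shanski\u\i's theorem~\cite{ols}, a finite group with abelian Sylow subgroups has a finite basis of quasi-identities.
Fix such a basis for $H$, written with positive words modulo the law $x^n=1$.
Suppose that $S$ is nonfinitely based, and take $B$, $h$, $\omega$ and $\bq\preceq\bp$ from Lemma~\ref{counter},
with $k$ large in terms of $S$. Then the following hold.
\begin{enumerate}[(a)]
\item \emph{The index $i$ is a group position of $B$, and the subgroups of $B$ satisfy $x^n=1$.}
Indeed, replacing $x_i$ by $x_i^{n+1}$ does not change the value of $x_1x_2x_3$ in $S$, or therefore in $B$.
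It follows that an element $a\in B$ with a left unit $e$ and a right unit $f$ is a group element: consider $aff$, $eaf$ and $eea$.

\item \emph{Homomorphisms into subgroups of $S$ separate the elements of each subgroup of $B$.}
Indeed, a quasi-identity $\bigwedge_j\bu_j=1\to\bv=1$ of $H$ in variables $x_1,\dots,x_r$ gives the valid inequality
\[
z\bv\preceq z+\textstyle\sum_lzx_l^n+\sum_jz\bu_j.
\]
So each subgroup of $B$ satisfies the chosen basis and embeds in a power of $H$.

\item \emph{If $b_0b_1=b_1b_2=\cdots=b_{N-1}b_N=\omega$, then $b_N=b_0$.}
Indeed, in a solution of $x_0x_1+\cdots+x_{N-1}x_N$ each term determines its neighbours.
The sequence is thus periodic with period at most $|S|$, so $x_Nx_1$ is a consequence.
\end{enumerate}

By a \emph{representation} we mean a map $\rho$ from $B$ to $S$, or from $B$ to $B$ with at most $k$ values,
such that $b_1\cdots b_t=\omega$ always implies $\rho(b_1)\cdots\rho(b_t)=\rho(\omega)\neq0$.
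When defining one, we send unmentioned elements to $0$.
Let $a_1,\dots,a_r$ be the values under $h$ of the successive letters of $\bq$.
The assignment $\rho h$ solves $\bp$ in a member of $\mathsf V(S)$, so
\begin{equation}\label{rep}
\rho(a_1)\cdots\rho(a_r)=\rho(\omega)
\end{equation}
for every representation $\rho$. We deduce the contradiction $a_1\cdots a_r=\omega$.

\textbf{Case 1.} $\omega\in G_e$ for some $e$.
If $b_1\cdots b_t=\omega$, then $eeb_1\cdots b_tee\neq0$.
So each $b_j$ is a group element by (a), and lies in $G_e$.
Every homomorphism from $G_e$ to a subgroup of $S$ is therefore a representation, and \eqref{rep} and (b) give the result.

\textbf{Case 2.} $\omega$ is not a group element but has a left or right unit.
By symmetry, let it have the left unit $e$, and put $G=G_e$.
By (a), $\omega$ has no right unit, and $i\neq3$ because $ee\omega\neq0$. Define
\[
P=\{a\notin G\mid ab\in G\omega\text{ for some }b\},\qquad
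Q=\{b\mid ab=\omega\text{ for some }a\in P\}.
\]
The group $G$ acts freely on $P$ from the left. For $b\in Q$, let $b'\in P$ be the unique element with $b'b=\omega$.

The sets $G$, $G\omega$, $P$, $Q$ are pairwise disjoint.
Indeed, if $P$ met $G\omega$, then $\omega b\in G\omega$ for some $b$.
Then $\omega b^3\neq0$, so $b$ would be a group element and $\omega$ would have a right unit.
Also, the elements of the first three sets have left unit $e$, whereas $eb=b\in Q$ would give $b'e=b'$ and hence $b'\in G$.

Since $i\neq3$ and $e\omega=\omega$, all factors but the last two in a factorization of $\omega$ lie in $G$.
So each factorization has one of the forms
\begin{equation}\label{forms}
g_1\cdots g_td\quad\text{or}\quad g_1\cdots g_tab
\qquad(t\geq0,\ g_j\in G,\ d\in G\omega,\ a\in P,\ b\in Q).
\end{equation}
Send $G$ to $e$ and $G\omega$ to $\omega$. If $Q\neq\varnothing$, fix $b_0\in Q$, and send $P$ to $b_0'$ and $Q$ to $b_0$.
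This representation maps each of the four sets into itself.
By \eqref{rep}, the sequence $a_1,\dots,a_r$ has one of the forms \eqref{forms}.

Now let $\gamma$ be a homomorphism from $G$ to a subgroup $H'$ of $S$.
Extend it to $P$ by any map into $H'$ with $\gamma(ga)=\gamma(g)\gamma(a)$,
and put $\gamma(g\omega)=\gamma(g)$ and $\gamma(b)=\gamma(b')^{-1}$ for $g\in G$ and $b\in Q$.
These maps are representations.
By (b) they separate the elements of $G\omega$ and those of each orbit in $P$.
They also separate different orbits, as $S$ has a nontrivial subgroup.
So \eqref{rep} gives $g_1\cdots g_td=\omega$ or $g_1\cdots g_ta=b'$, as required.

\textbf{Case 3.} $\omega$ has neither a left nor a right unit.
Then the first factor of a factorization of $\omega$ has no left unit, and the last has no right unit.
For a nonzero idempotent $e$, let $P_e$ and $Q_e$ consist of the elements $a$ and $b$, respectively,
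that occur in factorizations $aeb=\omega$. All the sets $P_e,G_e,Q_e$ are pairwise disjoint.
When $P_e\neq\varnothing$, call $P_e\cup G_e\cup Q_e$ a \emph{group component}.

A factorization of $\omega$ with at least three factors requires $i=2$.
Hence a factorization with at least two factors either has the form
\begin{equation}\label{form3}
ag_1\cdots g_tb\qquad(t\geq0,\ a\in P_e,\ g_j\in G_e,\ b\in Q_e),
\end{equation}
or is $ab$, where $a$ and $b$ have no units.
The latter pairs are the arcs of a digraph with indegrees and outdegrees at most $1$.
By (c), its components, the \emph{graph components}, are paths and cycles with at most $N$ vertices.
No component contains $\omega$.

Any two components belong to a family $\mathcal C$ of at most $2N+3$ components
that represents every isomorphism type of graph component and includes a group component if one exists.
In each group component of $\mathcal C$, choose a factorization $aeb=\omega$.
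Let $\rho$ fix $\omega$, map each graph component isomorphically onto a member of $\mathcal C$,
and send the three parts of each group component to one of the chosen triples $a,e,b$.
We arrange that members of $\mathcal C$ are mapped into themselves, the graph components identically.
The number of values is bounded in terms of $N$, so $\rho$ is a representation.

If $r=1$, then \eqref{rep} gives $a_1=\omega$.
If $r\geq2$, it shows that all the $a_j$ lie in a single component.
For a graph component, it then gives $a_1\cdots a_r=\omega$.
For a group component, it shows that $a_1,\dots,a_r$ has the form \eqref{form3}.
In that event define $\gamma$ on $P_e\cup G_e\cup Q_e$ as in Case 2, using the free right action of $G_e$ on $P_e$,
and send $\omega$ and all other components to the identity of $H'$.
These representations separate the elements of $P_e$, so again $a_1\cdots a_r=\omega$.
\end{proof}

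\begin{corollary}\label{comm}
A finite commutative flat semiring is finitely based if and only if it satisfies one of the following conditions:
\begin{enumerate}[\rm(i)]
\item $abc\neq0$ implies $a=b=c$;
\item $abc\neq0$ implies that $a,b,c$ are group elements.
\end{enumerate}
\end{corollary}
\begin{proof}
Under commutativity, (i) is equivalent to rigidity and (ii) to having a group position.
By Theorem~\ref{nonrigid}, it remains to show that (i) gives a finite basis.
We argue with representations as above.
Here $B$ is commutative, and it satisfies (i) because $x^2z\preceq xyz$ is valid.
So a nonzero product of four elements of $B$ is idempotent.
If $\omega$ is idempotent, it is its own only divisor, and the representation that fixes only $\omega$ and $0$ suffices.
Otherwise the proper factorizations of $\omega$ have the forms $ab$ and $aaa$ and do not involve $\omega$.
Their factors fall into disjoint sets $\{a,b\}$ with $ab=\omega$, of boundedly many types.
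These are treated like the graph components in Case 3.
\end{proof}

\section{Rigid flat semirings}\label{sec:rigid}
In this section and the next, $S$ is $i$-rigid for a fixed $i\in\{2,3\}$.
The case $i=1$ reduces to $i=3$ by reversing multiplication.
By cancellation, a flat semiring is $i$-rigid if and only if it satisfies
\begin{equation}\label{rigidlaw}
xyz'\preceq xyz+x'yz'\quad(i=2),\qquad xy'z\preceq xyz+x'y'z\quad(i=3).
\end{equation}
In a $3$-rigid flat semiring,
\begin{equation}\label{absorb}
a_1\cdots a_r\neq0\quad\Longrightarrow\quad a_1a_j=a_1\quad(2\leq j\leq r-2).
\end{equation}
To see this, compare $(a_1\cdots a_j)(a_{j+1}\cdots a_{r-1})a_r$ with $a_1(a_2\cdots a_{r-1})a_r$.

We break long words into pieces of bounded size, using an extra symbol $\st$.
The \emph{atoms} of a word $\bw=x_1\cdots x_n$ are defined as follows.
If $n\leq i$, the only atom is $\bw$. If $n>i$, the atoms are
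\begin{align*}
&x_1x_2\st,\quad \st x_jx_{j+1}\st\ \ (2\leq j\leq n-2),\quad \st x_{n-1}x_n&&\text{if }i=2,\\
&x_1x_jx_{n-1}x_n\ \ (2\leq j\leq n-2)&&\text{if }i=3.
\end{align*}
A \emph{pattern} is an atom or, when $i=2$, an expression $\st x\st$ or $\st x\st y\st$.
A pattern \emph{occurs} in a language $U$ if its stars can be replaced by words so as to give a member of $U$.
For an assignment $\varphi\colon X\to S$ and $s\neq0$, it \emph{holds} under $(\varphi,s)$
if its stars can be replaced by elements of $S$ so as to give the value $s$.

A language $U$ is \emph{local} if it consists of exactly those words whose atoms all occur in $U$.
For a finite set $\Gamma$ of atoms, let $U(\Gamma)$ be the set of words whose atoms all lie in $\Gamma$.
Every atom occurring in $U(\Gamma)$ lies in $\Gamma$, and $U(\Gamma)$ is local.

\begin{lemma}\label{local}
\begin{enumerate}[\rm(1)]
\item Every $5$-stable language is local.
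\item For $s\neq0$, we have $\varphi(\bw)=s$ if and only if every atom of $\bw$ holds under $(\varphi,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $i=2$, and let all atoms of $x_1\cdots x_n$ occur in $U$, where $n\geq3$.
By \eqref{rigidlaw} and induction, $x_1\cdots x_j$ is a proper prefix of a word in $U$ for $2\leq j\leq n-1$.
One more application, with the atom $\st x_{n-1}x_n$, gives $x_1\cdots x_n\in U$. The converse is clear.

For $i=3$, \eqref{absorb} shows that $S$ satisfies $x_1x_2x_3x_4x_5\approx x_1x_2x_4x_5+x_1x_3x_4x_5$.
So for $n\geq5$ we have $x_1\cdots x_n\in U$ if and only if $x_1x_2x_{n-1}x_n$ and $x_1x_3\cdots x_n$ lie in $U$. Now use induction.

(2) Apply (1) to the stable language of all words over $S$ with product $s$.
\end{proof}

Next we measure the failure of stability by a set of variables.
Let $U$ be local and $Y\subseteq c(U)$.
A \emph{$Y$-solution} is a pair $(\varphi,s)$ under which every pattern over $Y$ that occurs in $U$ holds.
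An atom over $Y$ is \emph{forced} if it holds under every $Y$-solution.
We call $Y$ a \emph{defect} of $U$ if there is no $Y$-solution,
or if there is a word $\bw\notin U$ each of whose atoms occurs in $U$ or is forced.

\begin{lemma}\label{defect}
There is a function $f$ such that the following hold for every local language $U$.
\begin{enumerate}[\rm(1)]
\item If $U$ has a defect of size at most $n$, then $U$ is not $f(n)$-stable.
\item If $U$ is not $k$-stable, then $U$ has a defect of size at most $4k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y$ be such a defect. Some pattern over $Y$ occurs in $U$,
since otherwise the zero assignment gives a $Y$-solution under which no atom holds.
Let $\bp$ be the sum of the patterns over $Y$ that occur in $U$, with all stars replaced by distinct new variables.
Then $|c(\bp)|$ is bounded in terms of $n$, every solution of $\bp$ gives a $Y$-solution,
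and $\sigma(\bp)\subseteq U$ for some $\sigma$ that moves only the new variables.
If there is no $Y$-solution, any variable outside $c(U)\cup c(\bp)$ is a consequence of $\bp$, and we are done.
Otherwise take $\bw$ as in the definition.
It suffices to find a consequence $\bq$ of $\bp$ with $\sigma(\bq)\notin U$.

Call an atom of $\bw$ \emph{new} if it does not occur in $U$. New atoms exist and are forced.
If $i=3$ or $\ell(\bw)\leq2$, let $\bq$ be a new atom.
Otherwise cut $\bw$ between the two letters of each new atom, obtaining $\bw_1\cdots\bw_r$ with $r\geq2$.
The letters adjacent to a cut lie in $Y$. We modify the pieces as follows.
\begin{itemize}
\item If $\ell(\bw_1)\geq2$ and $\bw_1$ ends with $y$, then $\st y\st$ occurs in $U$ and contributes a word $zyz'$ to $\bp$.
Replace $\bw_1$ by $zy$. Treat $\bw_r$ dually.
\item Let $1<j<r$ and $\ell(\bw_j)\geq3$, say $\bw_j=x\bv y$.
Take words of $U$ witnessing the atoms given by the first two and the last two letters of $\bw_j$.
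They supply words $\ba,\bb$ such that all atoms of $\ba\bw_j\bb$ occur in $U$.
By locality $\st x\st y\st$ occurs in $U$, and it contributes a word $z'xzyz''$ to $\bp$. Replace $\bw_j$ by $xzy$.
\end{itemize}
Each atom of the resulting word $\bq$ is a new atom of $\bw$ or an atom of a word in $\bp$.
By Lemma~\ref{local}(2), $\bq$ is a consequence of $\bp$. Since $\sigma(\bq)$ retains the new atoms, it is not in $U$.

(2) Let $\bq\preceq\bp$ be valid in at most $k$ variables, with $\sigma(\bp)\subseteq U$ and $\sigma(\bq)\notin U$.
We shorten $\sigma$ on $c(\bp)$ to a substitution $\tau$, and choose $Y$ so that every $Y$-solution yields a solution of $\tau(\bp)$.
If $\bp$ has no solution, this already makes $Y$ a defect. So when discussing $\bq$ we may assume that $c(\bq)\subseteq c(\bp)$.

Let $i=2$. Put $\tau(z)=\sigma(z)$ if $\ell(\sigma(z))\leq4$.
If $\sigma(z)=y_1y_2\bv y_3y_4$, put $\tau(z)=y_1y_2\bar zy_3y_4$ with $\bar z$ a new variable.
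Let $Y$ consist of the old variables in the words $\tau(z)$.
Given a $Y$-solution, the pattern $\st y_2\st y_3\st$ holds, and we give $\bar z$ the value of its middle star.
Then all atoms of the words of $\tau(\bp)$ hold. By Lemma~\ref{local}(2) we have a solution of $\tau(\bp)$, so all atoms of $\tau(\bq)$ hold.
Each atom of $\sigma(\bq)$ is an atom of $\tau(\bq)$ over $Y$, or is $\st xy\st$ for a factor $xy$ of some $y_2\bv y_3$.
It is therefore forced or occurs in $U$, and $Y$ is a defect.

Let $i=3$, and choose an atom $\alpha\notin U$ of $\sigma(\bq)$.
Obtain $\tau(z)$ by keeping only the first two and the last two letters of $\sigma(z)$.
If $\ell(\sigma(\bq))\geq4$, also keep the one position, in one word $\sigma(z)$, that supplies the second letter of $\alpha$.
Let $Y$ consist of the letters kept.
For $\bu\in\bp$, every atom of $\tau(\bu)$ is an atom of $\sigma(\bu)$, so every $Y$-solution solves $\tau(\bp)$.
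Since $\alpha$ is an atom of $\tau(\bq)$, it is forced. Thus $Y$ is a defect, with $\bw=\alpha$.
\end{proof}

The last lemma of this section allows us to combine two solutions.
The \emph{links} of a sequence $a_1,\dots,a_r$ are the products $a_1\cdots a_j$ with $1\leq j<r$ if $i=2$,
and the terms $a_2,a_4,\dots$ if $i=3$. We regard them as an ordered list.

\begin{lemma}\label{mix}
Let $a_1\cdots a_r=b_1\cdots b_r=s\neq0$ in an $i$-rigid flat semiring.
\begin{enumerate}[\rm(1)]
\item If the two sequences have the same links, then $a_1b_2a_3\cdots=b_1a_2b_3\cdots=s$.
\item If they agree at all odd places, or at all even places, then they have the same links.
\item If the links of $a_1,\dots,a_r$ lie in a finite set $D$, then $a_2,\dots,a_{r-1}$ lie in a set
of size at most $2|D|^2$ that depends only on $D$ and $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i=2$. By cancellation, the links and $s$ determine the sequence, and each inner term is determined by two links.
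This gives (1) and (3).
For (2), we have $a_l=b_l$ for $l=j$ or $l=j+1$.
The $j$th links then agree, by cancellation if $l\in\{1,r\}$ and by $2$-rigidity otherwise.

Let $i=3$. Part (1) and the even case of (2) are immediate.
In the odd case $a_1=b_1$, so \eqref{absorb} gives $a_j=b_j$ for $j\leq r-2$.
One of the last two places is odd, and cancellation handles the other.
For (3), let $j$ be odd and $1<j<r$. If $j\leq r-2$, then $a_j=a_2$ by \eqref{absorb}.
If $j=r-1$, then $a_j$ is determined by $s$ and the link $a_r$.
\end{proof}

\section{The finite basis problem for rigid flat semirings}\label{sec:decide}
We proceed in three stages. We first reduce to inequalities whose right sides are tree-like.
We then enlarge such a right side to a $k$-stable language whose complexity does not depend on $k$.
Finally we encode these languages by trees.

Fix variables $y_1,\dots,y_4$, called \emph{terminals}.
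For $\theta=(s,a_1,\dots,a_4)\in S\times S\times S\times S\times S$ with $s\neq0$, a \emph{$\theta$-solution} of a set of words
is an assignment that sends each $y_j$ to $a_j$ and gives every word of the set the value $s$.
For a word $\bq$ and a finite, possibly empty, set $\bp$ of words, define the \emph{test set}
\[
\Theta(\bp,\bq)=\{\theta\mid \bp\text{ has a $\theta$-solution that is not a $\theta$-solution of }\bq\}.
\]
A \emph{gadget} is a finite set of words of length at most $3$.
If a gadget $\bg$ shares only terminals with $\bp$ and $\bq$, then
\begin{equation}\label{test}
\bq\preceq\bp+\bg\text{ is valid}\iff\bg\text{ has no $\theta$-solution with }\theta\in\Theta(\bp,\bq).
\end{equation}

Take one relation symbol for each word of length at most $3$ over $\{y_1,\dots,y_4,\square\}$, of arity the number of blanks $\square$.
Let $\mathbb S_\theta$ be the structure on $S$ in which this relation consists of the fillings of the blanks
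that give the value $s$ when each $y_j$ is read as $a_j$.
A word without blanks gets a unary symbol, interpreted as $S$ if its value is $s$ and as $\varnothing$ otherwise.
A finite structure $\mathbb I$ in this signature gives a gadget: regard its elements as new variables
and insert each tuple into the blanks of the corresponding word.
Every gadget arises in this way, and the gadget of $\mathbb I$ has a $\theta$-solution if and only if $\mathbb I\to\mathbb S_\theta$.

Call $\theta$ \emph{maximal} in a test set $\Theta$ if $\theta\in\Theta$ and, for all $\eta\in\Theta$,
$\mathbb S_\theta\to\mathbb S_\eta$ implies $\mathbb S_\eta\to\mathbb S_\theta$. Consider the condition
\begin{equation}\tag{BW}\label{BW}
\mathbb S_\theta\text{ has bounded width whenever $\theta$ is maximal in some test set.}
\end{equation}

\begin{lemma}\label{bwdec}
Condition \eqref{BW} is decidable.
\end{lemma}
\begin{proof}
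For each $\theta\in\Theta(\bp,\bq)$ choose a witnessing assignment.
Identify two nonterminal variables whenever each chosen assignment gives them equal values.
This does not change the test set, and it leaves at most $4+|S|^{|S|^5}$ variables.
Words in that many variables induce finitely many functions on $S$, which can be listed.
So all test sets can be listed, and Lemma~\ref{width} applies.
\end{proof}

\begin{lemma}\label{bwnec}
If $S$ is finitely based, then \eqref{BW} holds.
\end{lemma}
\begin{proof}
Suppose that $\theta=(s,a_1,\dots,a_4)$ is maximal in $\Theta(\bp,\bq)$ and $\mathbb S_\theta$ does not have bounded width.
Let $\varphi_0$ be a $\theta$-solution of $\bp$ with $\varphi_0(\bq)\neq s$.
Given $k$, choose $\mathbb I\not\to\mathbb S_\theta$ with a $(4k+6)$-strategy to $\mathbb S_\theta$.
By maximality, the disjoint union of $\mathbb I$ and $\mathbb S_\theta$ maps to no $\mathbb S_\eta$ with $\eta\in\Theta(\bp,\bq)$.
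If $\bg$ is its gadget, then $\bq\preceq\bp+\bg$ is valid by \eqref{test}.

Let $V=c(\bp+\bg+\bq)$. Let $\mathcal H$ consist of the partial maps $V\to S$, defined on at most $4k+6$ variables,
that restrict to a member of the strategy on $\mathbb I$, to the identity on $\mathbb S_\theta$, and to $\varphi_0$ elsewhere.
This family inherits the restriction and extension properties.
Let $\Gamma$ consist of the atoms over $V$ that hold, with value $s$, under every member of $\mathcal H$ defined on their variables.
By Lemma~\ref{local}(2), $U=U(\Gamma)$ contains $\bp+\bg$ but not $\bq$. So $U$ is not stable.

Let $Y\subseteq c(U)$ with $|Y|\leq4k+1$, and let $\psi\in\mathcal H$ have domain $Y$.
We claim that $\psi$, extended arbitrarily, gives a $Y$-solution with value $s$.
Let $x_1\cdots x_n\in U$. If $n\leq3$, extend $\psi$ within $\mathcal H$ to all its letters.
Otherwise extend $\psi$ to $x_1,x_{n-1},x_n$. Then, for $j=2,\dots,n-2$ in turn,
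restrict the current map to $Y\cup\{x_1,x_{j-1},x_{n-1},x_n\}$ and extend it to $x_j$.
This gives each position $j$ a value $b_j$, with $b_j=\psi(x_j)$ when $x_j\in Y$.
The values at the positions of any one atom come from a single member of $\mathcal H$.
Lemma~\ref{local}(2), applied to a word with $n$ distinct letters, gives $b_1\cdots b_n=s$. The claim follows.

Thus $Y$-solutions exist and every forced atom lies in $\Gamma$, so $Y$ is not a defect.
By Lemma~\ref{defect}(2), $U$ is $k$-stable. As $k$ was arbitrary, $S$ is nonfinitely based by Lemma~\ref{stable}.
\end{proof}

A \emph{layout} of a finite set $V$ of variables is a finite rooted tree, with at most nine children at each node,
that has the elements of $V$ among its leaves.
A node $\nu$ splits $V$ into two \emph{sides}: the set $L_\nu$ of variables at or below $\nu$, and its complement.

\begin{lemma}\label{treelike}
Suppose that \eqref{BW} holds and $S$ is nonfinitely based. Then the inequality in Lemma~\ref{counter}
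can be chosen so that the words of $\bp$ have length at most $3$ and $c(\bp)$ has a layout with the following property.
At each node, one side contains at most seven variables that occur in words of $\bp$ meeting both sides.
\end{lemma}
\begin{proof}
Start with any $B,h,\omega$ and $\bq\preceq\bp$ as in Lemma~\ref{counter}.
Let $E\subseteq B$ consist of the values of all factors of the words in $\bp+\bq$.
Let $\bq'$ be a word of length $\ell(\bq)$ in distinct new variables,
and let $h$ give its $j$th letter the value of the $j$th letter of $\bq$.
For each atom $\alpha$ of $\bq'$ take a new copy $E_\alpha$ of $E$, mapped onto $E$ by $h$.
Let $\bg_\alpha$ consist of all words over $E_\alpha\cup c(\alpha)$ of length at most $3$ whose value under $h$ is $\omega$.

Let $\varphi$ solve $\bg_\alpha$ with value $s$, and write $\bar b$ for its value at the copy of $b\in E$.
If $ubv=\omega$ with $u,b,v,ub\in E$, then $\bar u\bar b\bar v=s=\overline{ub}\,\bar v$, and so $\bar u\bar b=\overline{ub}$.
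Induction along the words of $\bp$ shows that $x\mapsto\overline{h(x)}$ solves $\bp$ with value $s$.
Hence it gives $\bq$ the value $s$, and $c(\bq)\subseteq c(\bp)$.
For $y\in c(\alpha)$, the copy of $h(y)$ therefore occurs in a word of $\bg_\alpha$, and cancellation gives $\varphi(y)=\overline{h(y)}$.
Thus $\alpha$ holds under $(\varphi,s)$. By Lemma~\ref{local}(2), $\bq'\preceq\sum_\alpha\bg_\alpha$ is valid.

We replace the gadgets one at a time, keeping this inequality valid.
Treat the variables of $\alpha$ as terminals. Let $\Theta$ be the test set given by $\bq'$ and the other current gadgets,
and let $\mathbb I$ be a structure with gadget $\bg_\alpha$.
By \eqref{test}, \eqref{BW} and Lemma~\ref{width}, for each maximal $\theta\in\Theta$ there is
$\mathbb T_\theta\to\mathbb I$ with $\mathbb T_\theta\not\to\mathbb S_\theta$ and with bags of size at most $3$.
Their disjoint union maps to no $\mathbb S_\eta$ with $\eta\in\Theta$, so its gadget $\bt_\alpha$ can replace $\bg_\alpha$.
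Define $h$ on the new variables through the homomorphism to $\mathbb I$.
In the end $\bq'\preceq\bt=\sum_\alpha\bt_\alpha$ is valid, $h(\bt)=\omega$, and $h(\bq')\neq\omega$.

Arrange the sets $c(\alpha)$ along a path in their natural order.
To each of them attach the decomposition of $\bt_\alpha$, with $c(\alpha)$ added to all its bags.
This is a tree decomposition of $\bt$ with bags of size at most $7$.
Root it, and duplicate bags until each node has at most two children.
Attach each variable of $\bt$ as a leaf to the highest bag containing it.
In this layout, if a word of $\bt$ meets $L_\nu$ for a bag $\nu$, then its letters outside $L_\nu$ belong to that bag.
For a variable leaf, $|L_\nu|=1$.
\end{proof}

The \emph{shape} of an atom at a node $\nu$ records which of its places hold stars,
which hold variables of $L_\nu$, and which hold other variables. There are at most $30$ shapes.
A finite set $\Gamma$ of atoms has \emph{rank at most $m$} if some set containing its variables has a layout with this property:
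at each node $\nu$, the set $\Gamma$ can be coloured with $m$ colours so that two atoms of the same colour have the same shape,
and exchanging their letters from $L_\nu$ produces members of $\Gamma$. Put
\[
n_0=1200,\qquad C=|S|^{|S|^{n_0}},\qquad m=30C^2.
\]
The point of the next proposition is that $m$ does not depend on $k$.

\begin{proposition}\label{key}
Suppose that \eqref{BW} holds and $S$ is nonfinitely based.
Then for every $k\geq5$ there is a set $\Gamma$ of atoms, of rank at most $m$, such that $U(\Gamma)$ is $k$-stable but not stable.
\end{proposition}
\begin{proof}
Put $n=2C^2+2k+1$ and $K=n_0+(C+1)(n+2)$.
Lemma~\ref{treelike} gives a flat $B\in\mathcal V_K$, a valid inequality $\bq_0\preceq\bt$,
an assignment $h$ with $h(\bt)=\omega\neq0$ and $h(\bq_0)\neq\omega$, and a layout of $V=c(\bt)$.
By \eqref{rigidlaw}, $B$ is $i$-rigid.
The \emph{blocks} of a word over $V$ at a node $\nu$ are its maximal factors lying on one side of $\nu$.
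Its \emph{links} at $\nu$ are the links of this sequence of blocks.

\textbf{Step 1.} \emph{We attach to each node $\nu$ a set $D_\nu\subseteq B$ with $|D_\nu|\leq C$.}
Let $D^0$ consist of $\omega$ and the $h$-values of the links at $\nu$ of the words in $\bt$.
By Lemma~\ref{mix}(2), these values for a given word depend only on its length and on the names and positions of its letters on one side.
The property of the layout gives $|D^0|\leq1+2(8+8^2+8^3)\leq n_0$.

For a finite $E\subseteq B$, let $\Omega_E$ be the language of words over $E$ whose product in $B$ is $\omega$.
A \emph{divisor} of $\omega$ is an element $b$ with $\omega\in B^1bB^1$.
Say that a divisor $b$ \emph{depends} on a finite set $D\ni\omega$ if there is $E\supseteq D\cup\{b\}$ with $|E\setminus D|\leq n$
such that any two solutions of $\Omega_E$ in $S$ that agree on $D$ also agree at $b$.
Starting from $D^0$, adjoin one at a time divisors that depend on the current set.

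Suppose that this process reaches a set $D$ of size $C+1$.
For each $d\in D$ choose $u_d,v_d\in B^1$ with $u_ddv_d=\omega$.
Let $E$ be the union of $D$, the sets that witnessed the dependences, and those $u_d,v_d$ that lie in $B$. Then $|E|\leq K$.
For each $d\in D$, the value at $d$ of a solution of $\Omega_E$ is a function of its restriction to $D^0$.
There are at most $C$ such functions, so two distinct $d,d'\in D$ have equal values in every solution.
The word $u_dd'v_d$ is then a consequence of a finite subset of $\Omega_E$, since there are only finitely many maps $E\to S$.
This inequality has at most $K$ variables and so holds in $B$.
Hence $u_dd'v_d=\omega$, and $d=d'$, a contradiction.
The process therefore stops at a set $D_\nu$ of size at most $C$ that contains every divisor depending on it.

Let $U$ consist of the words $\bw\in V^+$ such that $h(\bw)=\omega$ and, at every node $\nu$, all links of $\bw$ have $h$-values in $D_\nu$.
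Then $\bt\subseteq U$ and $\bq_0\notin U$, so $U$ is not stable.

\textbf{Step 2.} \emph{$U$ is $k$-stable.}
Let $\bq\preceq\bp$ be valid in at most $k$ variables, and let $\sigma(\bp)\subseteq U$.
The inequality holds in $B$, so $c(\bq)\subseteq c(\bp)$ and $h\sigma(\bq)=\omega$.
Fix $\nu$, and let $b$ be the $h$-value of a link of $\sigma(\bq)$. We show that $b$ depends on $D_\nu$.

Call the blocks of the words $\sigma(z)$, for $z\in c(\bp)$, \emph{pieces}.
Apart from the first and last piece of each $\sigma(z)$, every piece is an inner block of a word in $U$.
By Lemma~\ref{mix}(3), the pieces have at most $2C^2+2k$ values under $h$.
Let $E$ consist of these values, $b$, and the elements of $D_\nu$. Then $|E\setminus D_\nu|\leq n$.

Let $\varphi$ and $\psi$ be solutions of $\Omega_E$ that agree on $D_\nu$, and put $s=\varphi(\omega)=\psi(\omega)$.
Evaluate each piece $\bv$ as $\varphi(h(\bv))$, and evaluate products of pieces multiplicatively.
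For $\bu\in\bp+\bq$, the word $\sigma(\bu)$ receives the value $s$.
By cancellation, any link of it with $h$-value $d\in E$ receives the value $\varphi(d)$.
The same holds for $\psi$. In particular, the two evaluations agree on the links of the words of $\sigma(\bp)$.

Form a third evaluation by using $\varphi$ for pieces in $L_\nu$ and $\psi$ for the others.
By Lemma~\ref{mix}(1), it gives every word of $\sigma(\bp)$ the value $s$.
Its values on the words $\sigma(z)$ thus solve $\bp$, so it gives $\sigma(\bq)$ the value $s$ too.
By Lemma~\ref{mix}(2), it agrees on the links of $\sigma(\bq)$ with each of the first two evaluations.
Hence $\varphi(b)=\psi(b)$. So $b\in D_\nu$, and $\sigma(\bq)\in U$.

\textbf{Step 3.} \emph{The rank.}
Let $\Gamma$ be the set of atoms occurring in $U$. By Lemma~\ref{local}(1), $U=U(\Gamma)$.
Fix $\nu$. For any node $\mu$, some side $M$ of $\mu$ is contained in a side of $\nu$.

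An atom without stars is a word of $U$ with at most two links at $\nu$.
Colour it by its shape and the $h$-values of these links.
Let $\bw$ be obtained from two atoms of the same colour by exchange. Then $h(\bw)=\omega$ by Lemma~\ref{mix}(1).
For each $\mu$, one of the two atoms has the same letters from $M$ as $\bw$, in the same positions.
By Lemma~\ref{mix}(2), the links of $\bw$ at $\mu$ have values in $D_\mu$. So $\bw\in U$.

Atoms with stars arise only for $i=2$, and have two letters $x,y$.
If these lie on the same side of $\nu$, colour the atom by its shape; exchange then produces nothing new.
Otherwise choose a witnessing word $\ba xy\bb\in U$, where $\ba$ or $\bb$ is absent if the corresponding star is.
Colour the atom by its shape and by $h(\ba x)\in D_\nu$.
Let $\ba'x'y'\bb'$ be the witness of another atom of this colour, and put $\bw=\ba xy'\bb'$. Then $h(\bw)=\omega$.
Each link of $\bw$ at $\mu$, except possibly $\ba x$, has the value of a link at $\mu$ of one of the two witnesses.
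If $\ba x$ is a link at $\mu$, then $x\in M$ or $y'\in M$, and accordingly $y\notin M$ or $x'\notin M$.
In either case $h(\ba x)=h(\ba'x')\in D_\mu$. So $\bw\in U$, and it witnesses the exchanged atom.

We have used at most $30C^2$ colours.
\end{proof}

The following encoding is the usual Myhill--Nerode construction for tree automata; see \cite{ce} for background.

\begin{lemma}\label{mso}
From $S$ one can compute a finite ranked alphabet and a monadic second-order formula $\beta(Y)$ with these properties.
Each finite tree $T$ over the alphabet determines a set $\Gamma_T$ of atoms whose variables are leaves of $T$,
and $\beta(Y)$ says that $Y$ is a defect of $U(\Gamma_T)$.
Every set of atoms of rank at most $m$ is some $\Gamma_T$.
\end{lemma}
\begin{proof}
Let $\Gamma$ have rank at most $m$. The \emph{fragment} of an atom at $\nu$ is obtained by blanking its variables outside $L_\nu$.
Call two fragments of the same shape equivalent if the same fillings by variables outside $L_\nu$ turn them into members of $\Gamma$.
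The class of a fragment is determined by its shape and the set of colours of its completions in $\Gamma$.
So there are at most $30\cdot2^m$ classes, which we number.
Changing the fragments at the children of $\nu$ one at a time shows that their classes determine the class at $\nu$.
The class at the root determines membership in $\Gamma$.

Label each inner node with this transition table. Label each leaf with the classes of its fragments and with whether it is a variable.
At the root, also record the classes that belong to $\Gamma$.
The set of possible labels is finite and computable from $m$.
Membership of an atom in $\Gamma$ is expressed by guessing its class at every node.
The resulting formulas define $\Gamma_T$ for an arbitrary labelled tree $T$.

If $i=3$, the patterns occurring in $U(\Gamma_T)$ are the members of $\Gamma_T$,
and the word in the definition of a defect may be taken to be an atom.
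If $i=2$, a word of length at least $3$ with atoms in a given set is a walk along the arcs $(x,y)$ with $\st xy\st$ in that set,
together with an admissible first and last step.
So occurrence of a pattern is a reachability statement.
So is the existence of a word whose atoms occur or are forced, with at least one not occurring.
Finally, an assignment is a partition of the variables into $|S|$ sets.
Hence being a defect is monadic second-order definable.
\end{proof}

\begin{theorem}\label{criterion}
Let $S$ be a $2$-rigid or $3$-rigid finite flat semiring.
Then $S$ is finitely based if and only if \eqref{BW} holds and there is $N$ such that
every language $U(\Gamma_T)$ with a defect has a defect of size at most $N$.
\end{theorem}
\begin{proof}
Suppose that $S$ is finitely based. Then \eqref{BW} holds by Lemma~\ref{bwnec}. Take $k$ from Lemma~\ref{stable}.
By Lemma~\ref{defect}, a local language with a defect is not stable, hence not $k$-stable, and so has a defect of size at most $4k+1$.

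Conversely, suppose that \eqref{BW} holds and $S$ is nonfinitely based.
Given $N$, apply Proposition~\ref{key} with $k=\max\{5,f(N)\}$. By Lemma~\ref{mso}, the resulting language is some $U(\Gamma_T)$.
By Lemma~\ref{defect}, it has a defect but none of size at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Test the given semiring for rigidity. If it is nonrigid, check the conditions of Theorem~\ref{nonrigid}.
Otherwise reverse the multiplication if necessary, so that it is $2$-rigid or $3$-rigid.
The two conditions of Theorem~\ref{criterion} are decidable,
the first by Lemma~\ref{bwdec} and the second by Lemmas~\ref{mso} and~\ref{cost}.
\end{proof}

\begin{corollary}
It is decidable whether a finite member of the variety generated by all flat semirings is finitely based.
\end{corollary}
\begin{proof}
The subdirectly irreducible quotients of a nontrivial finite member are flat and can be computed.
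Identify their zeros, and let products between different quotients be $0$.
The resulting finite flat semiring is a subdirect product of these quotients, so it generates the same variety.
\end{proof}

\section{Conclusion}
Theorem~\ref{main} answers parts (3) and (4) of Problem~\ref{prob}.
The answer is an explicit structural condition for nonrigid flat semirings (Theorem~\ref{nonrigid})
and for commutative ones (Corollary~\ref{comm}).
For rigid flat semirings it is the effective criterion of Theorem~\ref{criterion}.
The proofs use cancellation throughout, and they do not address ai-semirings outside the variety generated by flat semirings.

We have made no attempt to optimize the algorithm, and its running time is far above the known NP-hardness bound.

\begin{problem}\rm
Determine the computational complexity of the finite basis problem for finite flat semirings,
and for finite nilpotent flat semirings.
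\end{problem}

\end{document}
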